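# Steady-state Diffusion Approximations for Many-server Queues with Periodic Arrivals: A Two-fifths Staffing Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a queue with a fixed number $N$ of servers, periodic arrivals and general service times, a basic model of a hospital ward. We approximate its periodic steady state through one random variable with an explicit density. The Wasserstein error is bounded uniformly in the arrival pattern, the load and the time of day. For Poisson arrivals and lognormal service times, it is $O(N^{1/2+\varepsilon})$ whenever at least one server is spare. Near critical load the fluctuations are much larger than the error, and we identify their limit laws. Square-root staffing is no longer the critical scaling. For sinusoidal arrivals with offered load $R\sim N$, the smallest delay probability over the cycle has a limit in $(0,1)$ exactly when $N-R\sim\beta R^{2/5}$ for some $\beta>0$. The fluctuations are then of order $R^{3/5}$. Their limit is explicit and non-Gaussian, and it depends on the service distribution only through two moments.

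## 1. Introduction

This paper concerns a first-come-first-served queue with $N$ identical servers, unlimited waiting room and a repeating arrival pattern. We call it the *periodic queue*. Service times are i.i.d. copies of $S>0$, with law $G$, and are independent of the arrivals. The time unit is chosen so that $\mathbb ES=1$.

Time is divided into cycles $(jT,(j+1)T]$, $j\in\mathbb Z$, and the arrival patterns in different cycles are i.i.d. Batches and dependence within a cycle are allowed. Let $A$ be the right-continuous arrival count with $A(0)=0$, and let $\Lambda(t)=\mathbb EA(t)$. The offered load, the spare capacity and the variance rate of incoming work are
$$R=\frac{\Lambda(T)}T,\qquad \Delta=N-R,\qquad \sigma^2=\frac{\operatorname{Var}A(T)}T+R\operatorname{Var}S .$$

We assume the following for some $p>2$ and $K<\infty$.

- **(A1)** $\mathbb ES^{p+1}<\infty$, and $G$ is spread out, meaning that some convolution power has a nonzero absolutely continuous part.
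- **(A2)** $\|A(t)-\Lambda(t)\|_p\le K\sqrt N$ for $0\le t\le T$.
- **(A3)** $N/2\le R<N$.

Every periodic Poisson process satisfies (A2), with $K$ depending only on $p$ and $T$. The letter $C$ denotes constants that depend only on $G,T,p,K$. Note that $N/C\le\sigma^2\le CN$.

Let $X_n(t)$ be the customer count at time $t$ when only arrivals after time $-nT$ are admitted. Adding earlier customers can only delay later ones, so $X_n(t)$ increases to a limit $X(t)$. This is the *periodic steady state*. Its law is the limiting law of the count at time $t+nT$ in a system started empty at time $0$.

### 1.1. Results summary

Write $\bar g$ for the average of a $T$-periodic function $g$, and put $\nu*g(t)=\int g(t-s)\,\nu(ds)$ and $x^\pm=\max(\pm x,0)$. The periodic function
$$F(t)=\Lambda(t)-Rt-\inf_u\{\Lambda(u)-Ru\}\in[0,RT]$$
is the backlog created by the arrival pattern alone. A *fluid cycle* with $d\ge0$ spare servers is a bounded Borel $T$-periodic solution of
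$$x=F-G*F-d+G*x^+ .\tag{1.1}$$
Here $x$ represents the customer count minus the number of servers.

For $d=0$, the function $F+y$ is a solution for each $y\ge0$. For $d>0$ there is exactly one solution, which can be computed by monotone iteration. Lemma 1 shows that these solutions form a family $(x_y)_{y\in\mathbb R}$ indexed by $y=\bar x_y-\bar F$. Let $\psi(y)$ be the value of $d$ belonging to $x_y$. It equals the average number of idle servers in that fluid cycle.

Let $Y$ have the density
$$\pi(y)\propto\exp\Big(\frac2{\sigma^2}\int_0^y(\psi(u)-\Delta)\,du\Big),\qquad y\in\mathbb R,\tag{1.2}$$
and let $\ell$ be its standard deviation. This is the stationary law of the diffusion
$$dY(t)=\big(\psi(Y(t))-\Delta\big)dt+\sigma\,dW(t).\tag{1.3}$$
We write $d_W(\xi,\xi')=\sup|\mathbb Eh(\xi)-\mathbb Eh(\xi')|$, with the supremum over 1-Lipschitz functions $h$.

**Theorem 1.** *Under (A1)–(A3),*
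$$\sup_{t\in\mathbb R}d_W\big(X(t)-N,\ x_Y(t)\big)\le C\Big[\sigma(\ell/\sigma)^{2/p}+\sqrt\ell\Big].\tag{1.4}$$
*More strongly, $X$ can be coupled with a stationary solution of (1.3) so that, for all $t\le0$,*
$$\mathbb E\big|X(t)-N-x_{Y(t)}(t)\big|\le C\Big[\Big(1+\frac{\sigma^2|t|}{\ell^2}\Big)\sigma(\ell/\sigma)^{2/p}+\sqrt\ell\Big].\tag{1.5}$$

If $\Delta\ge1$, then $\ell\le CN$ by Lemma 2, so the bound (1.4) is at most $CN^{1/2+1/p}$.

For the remaining results, let $N\to\infty$ with $G,T,p,K$ fixed, and suppose that
$$F=Rf\ \text{ for a fixed function }f,\qquad \Delta=o(R).\tag{1.6}$$
Let $m(u)$ be the fraction of a cycle during which $f\le u$.

**Corollary 1.** *If $m(0)=0$, then $\ell/\sqrt N\to\infty$ and the error (1.4) is $o(\ell)$.*

The limit laws depend on the shape of $f$ near its minimum. Suppose that
$$m(u)\sim cu^\gamma\quad(u\downarrow0)\tag{1.7}$$
for some $c,\gamma>0$, and put $\beta_N=\Delta/R^{1/(2+\gamma)}$. A quadratic minimum gives $\gamma=1/2$, and a corner gives $\gamma=1$.

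**Theorem 2.** *Assume (A1)–(A3), (1.6) and (1.7). Suppose that $G$ has a density and that $\sigma^2/R\to v$. The following limits hold in $d_W$, uniformly in $t$.*

*(a) If $\beta_N\to0$, put $s_N=\sigma^2/(2\Delta)$. Then $(X(t)-N-F(t))/s_N$ converges to the exponential law with mean one.*

*(b) If $\beta_N\to\beta\in(0,\infty)$, put $s_N=R^{(1+\gamma)/(2+\gamma)}$. Then $(X(t)-N-F(t))/s_N$ converges to the law with density proportional to*
$$\exp\Big\{-\frac2v\Big(\beta z+\frac{c\,(z^-)^{2+\gamma}}{(1+\gamma)(2+\gamma)}\Big)\Big\},\qquad z\in\mathbb R.\tag{1.8}$$

*(c) If $\beta_N\to\infty$, define $y_*$ by $\psi(y_*)=\Delta$, and put*
$$\theta=c\Big(\frac{(1+\gamma)\Delta}{cR}\Big)^{\gamma/(1+\gamma)},\qquad s_N^2=\frac{vR}{2\theta}.$$
*Then $(X(t)-N-x_{y_*}(t))/s_N$ converges to the standard normal law. Moreover, $y_*\sim-(1+\gamma)\Delta/\theta$ and $\sup_t|x_{y_*}(t)-F(t)-y_*|=o(|y_*|)$.*

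**Corollary 2 (staffing law).** *In the setting of Theorem 2, $\inf_t\mathbb P(X(t)\ge N)$ converges to a number in $(0,1)$ if and only if*
$$N=R+(\beta+o(1))\,R^{1/(2+\gamma)}\quad\text{for some }\beta\in(0,\infty).$$
*The limit is then*
$$\alpha(\beta)=\Big[1+\frac{2\beta}v\int_0^\infty\exp\Big\{\frac2v\Big(\beta u-\frac{c\,u^{2+\gamma}}{(1+\gamma)(2+\gamma)}\Big)\Big\}du\Big]^{-1}.$$

### 1.2. Main contributions

- **A periodic counterpart of the Halfin–Whitt theorem.** For constant arrival rates, the critical spare capacity is of order $R^{1/2}$ [12]. Corollary 2 replaces this by $R^{2/5}$ for a quadratic minimum and by $R^{1/3}$ for a corner. Setting $\gamma=0$, $c=1$ and $v=2$ formally in (1.8) recovers the Halfin–Whitt density.

- **Explicit limits for general service times.** With a constant rate, the steady-state limit for general $G$ is described by an infinite-dimensional process [1]. Periodicity makes the limit one-dimensional, and $G$ enters (1.8) only through its mean and variance.

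- **One error bound for all loads and arrival patterns.** The constant in Theorem 1 does not depend on $N$, $\Delta$ or $F$. The bound is attained up to a constant in an example in Section 4. The coupling (1.5) stays accurate for a time of order $\ell^2/\sigma^2$, which is $R^{1/5}$ cycles in the critical sinusoidal case.

- **A proof without a Markov description.** We show that the queue and the diffusion solve the same obstacle problem with nearby inputs. A maximum principle then compares their steady states, and no mixing estimate for the queue is needed.

The exponents have a simple explanation. Near a quadratic minimum, lowering the level $y$ to $-u$ idles about $u^{3/2}R^{-1/2}$ servers on average. This restoring drift balances noise of variance rate $R$ when $u\cdot u^{3/2}R^{-1/2}\approx R$. Hence $u\approx R^{3/5}$, and the drift is of order $R^{2/5}$.

Section 2 derives the main results from four lemmas, which are proved in Section 3. Section 4 gives examples, and Section 5 lists open questions.

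### 1.3. Motivation of the periodic queue

Requests for hospital beds follow daily and weekly patterns [2]. A call center can adjust its staff to follow demand [14], but a ward has a fixed number of beds. A highly utilized ward therefore builds a backlog in every cycle.

Under (1.6), Theorem 2 shows that the delay probability tends to one at every fixed time with $f(t)>0$. The remaining planning question is whether the backlog has cleared at the quietest time of the cycle. Corollary 2 gives the capacity needed for this to happen with a prescribed probability.

### 1.4. Literature review

Our starting point is the work of Feng and Shi [10], which builds on Dai and Shi [9]. They bound the error of an explicit density for the midnight census, with geometric stays and identically distributed daily arrivals. They name non-geometric stays and day-of-week effects as open directions. We treat both features together, in continuous time. Their lattice model is not a special case of ours, for a reason explained in Section 4. Related error bounds, all for time-homogeneous Markov models, appear in [4, 5, 6].

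For general service times, Reed [20] derived a convolution equation for the customer count and a version of it involving the renewal measure. Equation (1.1) is the periodic form of his fluid equation, and identity (3.3) below is a workload variant of his renewal representation. Steady-state limits with constant arrival rates are proved in [1, 11].

For time-varying many-server queues, finite-horizon limits are given in [15, 16]. The closest steady-state result is that of Puhalskii [19], who treats periodic Markovian queues with abandonment on the scale $\sqrt N$. Stability of periodic queues is studied in [13], and an exact transform analysis of the Markovian case is given in [17].

Single-server periodic heavy-traffic limits are proved in [24]. Unusual exponents for a queue passing once through saturation go back to Newell [18]. The separation into a fast fluid cycle and a slow diffusion is an averaging principle, as in [8]. We know of no earlier derivation of the scalings in Theorem 2 or of the law (1.8).

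## 2. Proof of Theorems 1 and 2

Besides Rosenthal's inequality for martingales [7], we use two published results.

First, let $U=\sum_{j\ge0}G^{*j}$ be the renewal measure, and let $w=U-\mathrm{Leb}$ on $[0,\infty)$. Since $G$ is spread out, with mean one and a finite third moment, Stone's decomposition [21, 23] gives
$$\int(1+s)\,|w|(ds)<\infty.\tag{2.1}$$

Second, by Sakhanenko's inequality [22], centered i.i.d. variables $\xi_j\in L^p$ can be coupled with centered i.i.d. Gaussian variables $g_j$ of the same variance so that
$$\mathbb E\max_{j\le k}\Big|\sum_{i\le j}(\xi_i-g_i)\Big|^p\le C_p\,k\,\mathbb E|\xi_1|^p .$$
One coupling works for all $k$, by applying the finite version to independent dyadic blocks.

**Lemma 1 (fluid cycles).** *For $d>0$, equation (1.1) has a unique solution $x$. The map $d\mapsto\bar x-\bar F$ is a decreasing bijection from $(0,\infty)$ to $(-\infty,0)$. The resulting family has the following properties.*

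*(a) $\psi(y)=\overline{x_y^-}$. The function $\psi$ is convex, nonincreasing and 1-Lipschitz, and it vanishes exactly on $[0,\infty)$.*

*(b) $0\le x_y(t)-x_{y'}(t)\le C(y-y')$ for $y'\le y$ and all $t$. In particular, $F-Cy^-\le x_y\le F+y^+$.*

*(c) If $\Gamma_y$ is the periodic antiderivative of $x_y^--\psi(y)$ with average zero, then*
$$x_y^+=F+y+\psi(y)+w*\big(x_y^--\psi(y)\big)+\Gamma_y .\tag{2.2}$$

**Lemma 2 (the density).** *For every $\Delta>0$, we have $\|\psi(Y)-\Delta\|_p\le C\sigma$. Under (A3), also*
$$\mathbb EY^+\le\ell,\qquad \ell\le CN(1+1/\Delta),\qquad \ell^2\ge\frac{\sigma^2}{2\,\mathbb E|\psi'(Y)|}\ge\frac{\sigma^2}2 .$$
*There is an absolute constant $c_0>0$ with the following property. If $|a|\le c_0\sigma^2/\ell$, then $\Delta+a>0$, and replacing $\Delta$ by $\Delta+a$ in (1.2) changes the mean by at most $C|a|\ell^2/\sigma^2$.*

### 2.1. Proof of Theorem 1

**The coupling.** Set
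$$\delta=\sigma(\ell/\sigma)^{2/p},\qquad \eta=\frac{c_0\,\delta\sigma^2}{2\ell^2}.$$
Since $\ell\ge\sigma/\sqrt2$, we have $\sigma\le C\delta$ and $\delta\le2\ell$. Thus Lemma 2 applies with $a=\pm\eta$. Also,
$$\sigma^p\big(\delta^{1-p}+\delta^{2-p}/\eta\big)=\delta\,\frac{\sigma^2}{\ell^2}\Big(1+\frac\delta\eta\Big)\le C\delta.\tag{2.3}$$

Let $J_j=(-jT,-(j-1)T]$, and let $\tilde V_j$ be the work arriving in $J_j$, minus its mean. These variables are i.i.d. with variance $\sigma^2T$. By (A2) and Rosenthal's inequality, $\|\tilde V_j\|_p\le C\sigma$. We can therefore couple the input of the queue with a Brownian motion $W$ on $(-\infty,0]$, with $W(0)=0$, so that
$$D_j=\sum_{i\le j}\tilde V_i+\sigma W(-jT)\quad\text{satisfies}\quad \mathbb E\max_{j\le k}|D_j|^p\le Ck\sigma^p.\tag{2.4}$$

Let $Y_a(\cdot)$, for $a\in\{-\eta,0,\eta\}$, be stationary solutions of (1.3) with $\Delta+a$ in place of $\Delta$, all driven by $W$. We can arrange that $Y_\eta\le Y_0\le Y_{-\eta}$. Indeed, the three stationary laws are exponential tilts of one another, so they are stochastically ordered. Start the solutions in this order at time $-k$, note that the equations preserve the order, and take a weak limit as $k\to\infty$. Take the three processes to be conditionally independent of the queue input given $W$. Lemma 2 gives
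$$\mathbb E\big[Y_{-\eta}(t)-Y_\eta(t)\big]\le C\delta.\tag{2.5}$$

**The obstacle problem.** Fix $n$ and put $t_0=-nT$. Functions on $(t_0,0]$ are extended by zero in convolutions. For such a function $z$, define
$$\Xi z=z^+-U*z^- .$$

**Lemma 3 (comparison).** *Let $z_1,z_2$ be bounded Borel functions on $(t_0,0]$, and let $\zeta=\Xi z_2-\Xi z_1$. For every $h\in\mathbb R$ and $t\in(t_0,0]$,*
$$z_1(t)-z_2(t)\le h^+-\zeta(t)+\int_{(0,t-t_0)}\big(\zeta(t-s)-h\big)^+U(ds).$$

In the system started at $t_0$, let $Q_n(r)$ be the number of waiting customers, $H_n(r)$ their total service requirement, and $I_n(r)$ the number of idle servers. Put $z=H_n-I_n$. Since $H_nI_n=0$, we have $z^+=H_n$ and $z^-=I_n$.

**Lemma 4 (input errors).** *For $a=\pm\eta$, there is a process $z_a$ on $(t_0,0]$, with bounded paths, such that $\|z_a(r)-x_{Y_a(r)}(r)\|_p\le C\sigma$ and*
$$\Xi z_a(r)-\Xi z(r)=\kappa_n-a(r-t_0)+D_j+e(r)+e'(r),\qquad r\in J_j,\ j\le n.$$
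*Here*
$$\|e(r)\|_p\le C\sigma,\qquad\|\kappa_n\|_p\le C'n^{1/p},\qquad\|e'(r)\|_p\le C'|w|\big([r-t_0,\infty)\big).$$
*The constant $C'$ may depend on the system, but not on $n$ or $r$.*

**Completing the proof.** Fix $t\le0$ and take $n$ large. Apply Lemma 3 to the two pairs $(z_1,z_2)=(z,z_{-\eta})$ and $(z_1,z_2)=(z_\eta,z)$. By Lemma 4, in both cases
$$\zeta(r)=\kappa_n'-\eta|r|\pm\big(D_j+e(r)+e'(r)\big),\qquad r\in J_j,$$
where $\kappa_n'=\eta nT\pm\kappa_n$. Put
$$D^*=\sup_{j\ge1}\big(|D_j|-\eta(j-1)T/2\big)^+,$$
so that $|D_j|\le D^*+\eta|r|/2$ for $r\in J_j$. The choice $h=\kappa_n'+D^*+\delta$ gives
$$z_1(t)-z_2(t)\le\delta+2D^*+2\eta|t|+|e(t)|+\int\big(|e(t-s)|-\delta-\eta s/4\big)^+U(ds)+\mathcal E_n,\tag{2.6}$$
where both integrals are over $(0,t-t_0)$ and
$$\mathcal E_n=(\kappa_n')^-+|e'(t)|+\int\big(|e'(t-s)|-\eta s/4\big)^+U(ds).$$

We bound the terms using $U([s,s+1])\le C$ and
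$$\mathbb E(|\xi|-u)^+\le\|\xi\|_p^p\,u^{1-p},\qquad u>0.$$
Since $p>2$, the integral in (2.6) has mean at most $C\sigma^p(\delta^{1-p}+\delta^{2-p}/\eta)$, which is at most $C\delta$ by (2.3). Splitting the indices $j$ into dyadic blocks and using (2.4),
$$\mathbb E(D^*-\delta)^+\le C\sigma^p\sum_{k\ge0}2^k\big(\delta+\eta(2^k-1)T/2\big)^{1-p}\le C\sigma^p\big(\delta^{1-p}+\delta^{2-p}/\eta\big)\le C\delta.$$

Next we check that $\mathbb E\mathcal E_n\to0$. We have $\mathbb E(\kappa_n')^-=O(n^{2-p})$, and $\|e'(t-s)\|_p\to0$ for each fixed $s$. The mean of the last integrand is at most a constant times $\min(1,s^{1-p})$, uniformly in $n$. Dominated convergence therefore applies.

Put $\delta_t=\delta(1+\sigma^2|t|/\ell^2)$. We have shown that $\limsup_n\mathbb E(z_1(t)-z_2(t))^+\le C\delta_t$ for both pairs. Together with Lemma 4, Lemma 1(b) and (2.5), this yields
$$\limsup_n\mathbb E\big|z(t)-x_{Y_0(t)}(t)\big|\le C\delta_t.\tag{2.7}$$

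It remains to replace $z$ by $X_n-N$. Their difference is $H_n-Q_n$, the sum of $S_i-1$ over the waiting customers. Whether customer $i$ is waiting at time $t$ depends only on the arrival times and on $S_1,\dots,S_{i-1}$. The sum is therefore a martingale sum, and
$$\mathbb EQ_n(t)=\mathbb EH_n(t),\qquad \mathbb E\big(H_n(t)-Q_n(t)\big)^2=\operatorname{Var}S\cdot\mathbb EQ_n(t).$$
By (2.7) and Lemmas 1(b) and 2, $\limsup_n\mathbb EH_n(t)\le C(N+\ell+\delta_t)$. Hence
$$\limsup_n\mathbb E\big|X_n(t)-N-x_{Y_0(t)}(t)\big|\le C\big(\delta_t+\sqrt\ell\big).$$
Fatou's lemma gives (1.5), and shows in particular that $X(t)$ is finite. Taking $t\in(-T,0]$ and using periodicity gives (1.4). ∎

### 2.2. Proof of Corollary 1

Let $\psi_1$ be the function $\psi$ obtained when $F$ is replaced by $f$. Since (1.1) is homogeneous, $\psi(y)=R\psi_1(y/R)$.

Lemma 1 gives $\psi_1(-u)\le Cu\,m(Cu)=o(u)$ as $u\downarrow0$. By convexity, $\psi_1'(-u)\to0$.

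Integrating $\pi'$ shows that $\mathbb E\psi(Y)=\Delta$, so $\mathbb E\psi_1(Y/R)\to0$. Since $\psi_1$ is positive and nonincreasing on $(-\infty,0)$,
$$Y^-/R\to0\quad\text{in probability}.\tag{2.8}$$
Thus $\mathbb E|\psi'(Y)|\to0$, and Lemma 2 gives $\ell/\sigma\to\infty$. The bound (1.4), divided by $\ell$, is $C[(\sigma/\ell)^{1-2/p}+\ell^{-1/2}]$, which tends to zero. ∎

### 2.3. Proof of Theorem 2 and Corollary 2

**Step 1: fluid cycles are nearly translates of each other.** Since $G$ has a density, $w$ is the unit mass at zero plus an integrable density $k$. Subtracting $x_y^-$ from (2.2) gives
$$x_y=F+y+k*\big(x_y^--\psi(y)\big)+\Gamma_y .$$

Let $y'\le y$. By Lemma 1(b), the function $x_{y'}^--x_y^-$ lies between $0$ and $C(y-y')$. It vanishes outside a fraction $m(C(y')^-/R)$ of the cycle, and its average is $\psi(y')-\psi(y)$. The periodization of $|k|$ is integrable, so its integral over sets of small measure is uniformly small. Consequently
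$$\sup_t\big|x_y(t)-x_{y'}(t)-(y-y')\big|\le\omega\big((y')^-/R\big)\,(y-y'),\tag{2.9}$$
where $\omega$ is bounded, nondecreasing, independent of $N$, and satisfies $\omega(0+)=0$.

**Step 2: the drift near zero.** Apply (2.9) to the fluid cycles of $f$, with $y=0$ and $y'=-u$. It gives $x_{-u}=f-u+o(u)$ uniformly in time. The average of $(u-f)^+$ is $\int_0^um$, so
$$\psi_1(-u)\sim\frac{c\,u^{1+\gamma}}{1+\gamma},\qquad -\psi_1'(-u)\sim cu^\gamma\qquad(u\downarrow0).\tag{2.10}$$
The second relation follows from the first by convexity.

**Step 3: the limit of $Y$.** Put $y_0=0$ in cases (a) and (b), and $y_0=y_*$ in case (c). The variable $Z_N=(Y-y_0)/s_N$ has density proportional to $e^{\Phi_N}$, where
$$\Phi_N(z)=\frac{2s_N}{\sigma^2}\int_0^z\big(\psi(y_0+s_Nu)-\Delta\big)du .$$

In case (a), $\Phi_N(z)=-z$ for $z\ge0$. By (2.10) and convexity, $\psi_1(-u)$ is at least a positive multiple of $\min(u^{1+\gamma},u)$. For fixed $u<0$, the ratio $\psi(s_Nu)/\Delta$ is therefore at least a positive multiple of $\min(R/\Delta^{2+\gamma},R/\Delta^2)$, which tends to infinity. Hence $\Phi_N(z)\to-\infty$ for $z<0$.

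In case (b), (2.10) shows directly that $\Phi_N$ converges to the exponent in (1.8).

In case (c), (2.10) gives $y_*\sim-(1+\gamma)\Delta/\theta$ and $y_*=o(R)$. The statement about $x_{y_*}$ then follows from (2.9). The ratio $s_N^2/y_*^2$ is of order $\beta_N^{-(2+\gamma)/(1+\gamma)}$, so it tends to zero. Thus $\psi'(y_*+s_Nu)/\theta\to-1$ locally uniformly in $u$, and $\Phi_N(z)\to-z^2/2$.

In each case, concavity gives a bound $\Phi_N(z)\le C_1-|z|/C_1$ for all large $N$, with $C_1$ independent of $N$. By dominated convergence, $Z_N$ converges to the stated law, together with all its moments. In particular, $\ell/s_N$ has a positive finite limit.

**Step 4: returning to the queue.** By Corollary 1, the error (1.4) is $o(s_N)$. By (2.9),
$$\frac1{s_N}\sup_t\big|x_Y(t)-x_{y_0}(t)-(Y-y_0)\big|\le\omega\Big(\frac{\max(Y^-,|y_0|)}R\Big)|Z_N| .$$
The right side tends to zero in $L^1$, by (2.8) and the boundedness of $Z_N$ in $L^2$. Since $x_0=F$, this proves Theorem 2.

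For Corollary 2, note that the three limit laws are continuous, so the distribution functions converge uniformly. Since $\inf F=0$, the infimum of $\mathbb P(X(t)\ge N)$ tends to $1$ in case (a). In case (b) it tends to the mass of (1.8) on $(0,\infty)$, which is $\alpha(\beta)$. In case (c) it tends to $0$, as we see by choosing $t$ with $F(t)\le|y_*|/4$ and using $s_N=o(|y_*|)$.

The function $\alpha$ is strictly decreasing, with values in $(0,1)$. Passing to subsequences along which $\beta_N$ converges in $[0,\infty]$ gives the converse. ∎

## 3. Proof of Lemmas 1–4

### 3.1. Proof of Lemma 1

Since $G$ is spread out, some convolution power dominates a positive multiple of Lebesgue measure on an interval of length $T$. Reduced modulo $T$, this power $G^{*j}$ dominates $\varepsilon$ times the uniform law, for some $\varepsilon\in(0,1)$.

Suppose that $g$ is bounded and periodic, and that $g\le b+G*g$ with $b\ge0$. Iterating gives $g\le jb+\varepsilon\bar g+(1-\varepsilon)\sup g$. Therefore
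$$g\le b+G*g\quad\Longrightarrow\quad\sup g\le\bar g+Cb.\tag{3.1}$$
In particular, $g=G*g$ implies that $g$ is constant.

**Existence.** For $d\ge0$, define $q_0=0$ and
$$q_{j+1}=(F-G*F-d+G*q_j)^+ .$$
By induction, $q_j\le q_{j+1}\le F$, and $q_j(t)$ is continuous, convex and nonincreasing in $d$. Let $q=\lim q_j$. Then $x^{(d)}=F-G*F-d+G*q$ solves (1.1). Averaging (1.1) shows that every solution satisfies $\overline{x^-}=d$.

When $d=0$, the function $g=F-q\ge0$ satisfies $g=\min(F,G*g)$. By (3.1), it equals its supremum almost everywhere. Since $F$ is right-continuous, its essential infimum is zero. Thus $g=0$ and $x^{(0)}=F$.

**Uniqueness.** Let $x,\tilde x$ be solutions with the same $d>0$, and put $g=|x^+-\tilde x^+|$. Then $g\le|x-\tilde x|\le G*g$. By (3.1), $g=|x-\tilde x|=\sup g$ almost everywhere. If $\sup g>0$, this forces $x\ge0$ almost everywhere, contradicting $\overline{x^-}=d$. Hence $g=0$ and $x=\tilde x$.

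**Parts (a) and (b).** For $d<d'$, the difference $g=x^{(d)}-x^{(d')}$ satisfies
$$d'-d\le g\le d'-d+G*g .$$
Thus $\bar g\ge d'-d$, and (3.1) gives $\sup g\le C\bar g$.

The function $y(d)=\overline{x^{(d)}}-\bar F$ is convex and decreasing, with slopes at most $-1$ and $y(0)=0$. As an increasing limit of continuous functions it is lower semicontinuous, and hence continuous at zero. It is therefore a bijection from $[0,\infty)$ to $(-\infty,0]$. Its inverse, extended by zero, is $\psi$. Parts (a) and (b) follow.

**Part (c).** Put $g=x_y^--\psi(y)$. Equation (1.1) says that $x_y^+-F$ solves $u-G*u=g$. We also have
$$w*g-G*w*g=g-\int_0^\infty g(\cdot-s)\,\mathbb P(S>s)\,ds,\qquad \Gamma_y-G*\Gamma_y=\int_0^\infty g(\cdot-s)\,\mathbb P(S>s)\,ds.$$
So $w*g+\Gamma_y$ solves the same equation. The two solutions differ by a constant, and taking averages shows that the constant is $y+\psi(y)$. ∎

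### 3.2. Proof of Lemma 2

Put $b=\psi-\Delta$. Since $\sigma^2\pi'=2b\pi$, integration by parts gives
$$\mathbb E[b(Y)g(Y)]=-\tfrac12\sigma^2\,\mathbb Eg'(Y)$$
for the locally Lipschitz functions $g$ used below.

Taking $g=|b|^{p-2}b$ and using $|b'|\le1$ gives $\|b(Y)\|_p^2\le(p-1)\sigma^2/2$. Taking $g=b$ gives $\|b(Y)\|_2^2=\frac12\sigma^2\mathbb E|\psi'(Y)|$. Taking $g(y)=y-\mathbb EY$ gives $\sigma^2/2\le\ell\,\|b(Y)\|_2$. These prove the moment bound and the lower bounds on $\ell$.

Given $Y>0$, the variable $Y$ is exponential with mean $\sigma^2/(2\Delta)$. Thus
$$\ell^2\ge\mathbb P(Y>0)\Big(\frac{\sigma^2}{2\Delta}\Big)^2\ge(\mathbb EY^+)^2 .$$
Also $\psi(y)\ge-\bar x_y\ge-y-NT$. So $\log\pi$ has slope at least $2N/\sigma^2$ to the left of $-(T+2)N$. These two tail bounds give $\ell\le CN(1+1/\Delta)$.

Finally, $\pi$ is log-concave. By Borell's lemma [3], there is an absolute constant $c_1>0$ with $\mathbb Ee^{c_1|Y-\mathbb EY|/\ell}\le2$. For $|\lambda|\le c_1/(2\ell)$, the tilt of $\pi$ by $e^{\lambda y}$ is therefore integrable. By Jensen's inequality, its variance is at most
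$$\mathbb E\big[(Y-\mathbb EY)^2e^{\lambda(Y-\mathbb EY)}\big]\le C\ell^2 .$$
The derivative in $\lambda$ of the tilted mean is this variance. Replacing $\Delta$ by $\Delta+a$ is the tilt with $\lambda=-2a/\sigma^2$, and its integrability forces $\Delta+a>0$. The claim follows with $c_0=c_1/4$. ∎

### 3.3. Proof of Lemma 3

Replacing $h$ by $h^+$ only decreases the integral, so we may assume $h\ge0$. Put $L_i=U*z_i^-$. The renewal equation $L_i=z_i^-+G*L_i$ gives
$$z_i=\Xi z_i+G*L_i,\qquad L_i=\max\big(-\Xi z_i,\ G*L_i\big).$$
Thus $L=L_1-L_2$ satisfies $L\le\max(\zeta,G*L)$ on $(t_0,0]$, and it vanishes up to time $t_0$.

It follows that $g=(L-h)^+$ satisfies $g\le(\zeta-h)^++G*g$. Since $g$ is bounded and $G^{*j}([0,|t_0|])\to0$, iteration gives $g\le U*(\zeta-h)^+$. Therefore
$$z_1-z_2=-\zeta+G*L\le-\zeta+h+G*U*(\zeta-h)^+ .$$
The measure $G*U$ is the restriction of $U$ to $(0,\infty)$, which completes the proof. ∎

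### 3.4. Proof of Lemma 4

**Step 1: an identity for the queue.** Number the customers arriving after $t_0$ in their order of service. Let $\tau_i$ be the time at which customer $i$ starts service. It is determined by the arrival times and $S_1,\dots,S_{i-1}$. For $u\ge0$, define
$$\varphi(u,S)=S-U\big((u-S,u]\big)=(S-u)^+-w\big((u-S,u]\big).$$
The renewal equation gives $\mathbb EU((u-S,u])=1$, so $\mathbb E\varphi(u,S)=0$. Hence
$$M(r)=\sum_i\mathbf 1_{\{\tau_i\le r\}}\,\varphi(r-\tau_i,S_i)\tag{3.2}$$
is a martingale sum in the customer index.

The number of busy servers is $B(r)=\sum_i\mathbf 1_{\{\tau_i\le r<\tau_i+S_i\}}$. Convolving with $U$ gives
$$U*B(r)=\sum_{\tau_i\le r}S_i-M(r)=V(r)-H_n(r)-M(r),$$
where $V(r)$ is the work arriving in $(t_0,r]$. Since $B=N-I_n$ on $(t_0,0]$,
$$\Xi z(r)=V(r)-M(r)-N\,U\big([0,r-t_0)\big).\tag{3.3}$$

Let $r\in J_j$, and let $\tilde V(r)$ be the work arriving in $(-jT,r]$, minus its mean. As for $\tilde V_j$, we have $\|\tilde V(r)\|_p\le C\sigma$. Write $w_0=w([0,\infty))$ and $\tilde W_j=\sigma(W(-jT)-W(t_0))$. By the definitions of $F$ and $D_j$, identity (3.3) becomes
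$$\begin{aligned}\Xi z(r)={}&F(r)-F(0)-\Delta(r-t_0)+\tilde W_j+D_n-D_j-Nw_0\\&+\tilde V(r)-M(r)+Nw\big([r-t_0,\infty)\big).\end{aligned}\tag{3.4}$$

**Step 2: the martingale bound.** For an integer $l\ge0$ and $u\in[l,l+1)$,
$$|\varphi(u,S)|\le g_l(S):=(S-l)^++|w|\big((l-S,l+1]\big).$$
For $q\in\{2,p\}$, (A1) and (2.1) give
$$\sum_l\mathbb Eg_l(S)^q\le C\,\mathbb E(S+1)^{q+1}+C\,|w|([0,\infty))^q\,\mathbb E(S+2)\le C .$$

Let $\nu_l$ be the number of service starts in $(r-l-1,r-l]$. At most $N$ of these customers have $S_i\ge1$, because all such customers are in service at time $r-l$. The first index $i$ with $\tau_i>r-l-1$ is predictable, so the service times from that index on are i.i.d. with law $G$. Thus $\nu_l$ is at most the number of trials needed for $N+1$ successes of probability $\mathbb P(S\ge1)>0$. In particular, $\|\nu_l\|_{p/2}\le CN$.

Rosenthal's inequality applied to (3.2), followed by Minkowski's inequality, now gives
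$$\mathbb E|M(r)|^p\le C\,\mathbb E\Big(\sum_l\nu_l\,\mathbb Eg_l(S)^2\Big)^{p/2}+C\sum_l\mathbb E\nu_l\;\mathbb Eg_l(S)^p\le CN^{p/2}.\tag{3.5}$$

**Step 3: the comparison process.** Put $\Delta_a=\Delta+a$. By continuity, there is a first time in the closure of $J_j$ at which $\psi(Y_a)$ equals its average over $J_j$. Let $\hat y_j$ be the value of $Y_a$ at that time, and define
$$z_a(r)=x_{\hat y_j}(r),\qquad r\in J_j .$$
This choice makes the idle time in each cycle agree exactly with the integrated drift:
$$\int_{J_j}z_a^-=T\psi(\hat y_j)=\int_{J_j}\psi(Y_a).\tag{3.6}$$

By Lemma 2, stationarity and the equation for $Y_a$, for all $u\le0$ and all $j,j'$,
$$\begin{gathered}\|\psi(\hat y_j)-\Delta_a\|_p\le C\sigma,\qquad\|\hat y_j-Y_a(u)\|_p\le C\sigma\big(1+|u+jT|\big),\\ \|\hat y_j-\hat y_{j'}\|_p\le C\sigma\big(1+|j-j'|\big).\end{gathered}\tag{3.7}$$
With Lemma 1(b), this gives $\|z_a(r)-x_{Y_a(r)}(r)\|_p\le C\sigma$.

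Fix $r\in J_j$ and write $y=\hat y_j$. By (3.6) and the equation for $Y_a$,
$$\int_{t_0}^rz_a^-=Y_a(-jT)-Y_a(t_0)+\Delta_a(r-t_0)-\tilde W_j+\big(\psi(y)-\Delta_a\big)(r+jT)+\Gamma_y(r)-\Gamma_y(0).$$
We have $U*z_a^-(r)=\int_{t_0}^rz_a^-+w*z_a^-(r)$. Subtracting this from (2.2) gives $\Xi z_a(r)$, and the terms $\Gamma_y(r)$ cancel.

Put $\chi(y)=(1-w_0)\psi(y)+\Gamma_y(0)$, and define $y_a$ by $\psi(y_a)=\Delta_a$. Subtracting (3.4) from $\Xi z_a(r)$ gives the identity in Lemma 4, with
$$\begin{aligned}
\kappa_n={}&Y_a(t_0)+\chi(y_a)+F(0)+Nw_0-D_n,\\
e'(r)={}&\int_{[r-t_0,\infty)}\big(x_y^-(r-s)-N\big)\,w(ds),\\
e(r)={}&M(r)-\tilde V(r)+\big[y-Y_a(-jT)\big]-\big(\psi(y)-\Delta_a\big)(r+jT)\\
&+\big[\chi(y)-\chi(y_a)\big]+\int_{[0,r-t_0)}\big(x_y^--z_a^-\big)(r-s)\,w(ds).
\end{aligned}$$

**Step 4: the error terms.** The bound on $\kappa_n$ follows from (2.4) and stationarity. The bound on $e'$ follows from $x_y^-\le Cy^-$.

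The first four terms of $e(r)$ have $L^p$ norm at most $C\sigma$, by Step 1, (3.5) and (3.7).

For the fifth term, $x_y^--x_{y_a}^-$ has constant sign by Lemma 1(b). Its $L^1$ norm over a cycle is therefore $T|\psi(y)-\Delta_a|$. This gives $|\chi(y)-\chi(y_a)|\le C|\psi(y)-\Delta_a|$, and (3.7) applies.

For the last term, Lemma 1(b) and (3.7) bound the $L^p$ norm of the integrand by $C\sigma(1+s)$. By (2.1), the integral has $L^p$ norm at most $C\sigma$. ∎

## 4. Examples

**Sinusoidal arrivals.** Let the arrivals be Poisson with rate $R(1+b\sin(2\pi t/T))$, where $0<b\le1$. Then
$$f(t)=\frac{bT}{2\pi}\Big(1-\cos\frac{2\pi t}T\Big),\qquad\gamma=\frac12,\qquad c=\frac2{\sqrt{\pi bT}},\qquad v=\mathbb ES^2 .$$
If $N-R\sim\beta R^{2/5}$, then $(X(t)-N-Rf(t))/R^{3/5}$ has limiting density proportional to
$$\exp\Big\{-\frac2{\mathbb ES^2}\Big(\beta z+\frac{8\,(z^-)^{5/2}}{15\sqrt{\pi bT}}\Big)\Big\}.$$
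The three regimes are as follows.

| Spare capacity | Order of fluctuations | Limit law | Limit of smallest delay probability |
|---|---|---|---|
| $\Delta\ll R^{2/5}$ | $R/\Delta$ | exponential | $1$ |
| $\Delta\sim\beta R^{2/5}$ | $R^{3/5}$ | (1.8) | $\alpha(\beta)$ |
| $R^{2/5}\ll\Delta\ll R$ | $R^{2/3}\Delta^{-1/6}$ | normal | $0$ |

Square-root staffing belongs to the last row. It leaves order $R^{2/3}$ servers idle at the quietest time, with fluctuations of order $R^{7/12}$.

**Weekdays and weekends.** Let the rate be $R(1+b_1)$ on one interval of the cycle and $R(1-b_2)$ on the rest, with $b_1,b_2>0$ and average $R$. Then $\gamma=1$ and $c=(1/b_1+1/b_2)/T$. The critical spare capacity is of order $R^{1/3}$, and the fluctuations are of order $R^{2/3}$. The same exponents hold, with $c=1/T$, when all arrivals of a cycle come in one batch.

**The bound (1.4) is attained.** Take a constant Poisson rate, $R=N/2$ and $\operatorname{Var}S\ne1$. Then $x_y=y$ and $\psi(y)=y^-$. So $N+Y$ is within $o(1)$, in $d_W$, of a normal variable with mean $R$ and variance $R\,\mathbb ES^2/2$.

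The variable $\min(X,N)$ has mean $R$ by Little's law. It dominates the infinite-server count truncated at $N$, so it is within $o(1)$ of a Poisson variable with mean $R$. The two variances differ by a fixed factor, and the distance in (1.4) is therefore at least of order $\sqrt N$. Here $\ell$ is of order $\sigma$, so this matches the upper bound.

**Some regularity of $G$ is necessary.** If $S\equiv T=1$, then
$$X(t)=A(t)-A(t-1)+(X(t-1)-N)^+ .$$
For Poisson arrivals, the law of $X(t)$ does not depend on the arrival pattern at all, and square-root staffing remains critical. The midnight census in [9, 10] likewise depends only on daily arrival totals, because stays there are counted in whole days.

## 5. Conclusion

We have reduced the steady state of the periodic queue to a family of fluid cycles and one explicit density, with an error bound uniform in the load and the arrival pattern. Near critical load, this gives explicit limit laws for general service times and a staffing exponent determined by the minimum of the fluid backlog.

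Three questions remain open. First, we do not know whether the factor $(\ell/\sigma)^{2/p}$ in Theorem 1 can be removed, or what the exact convergence rate is in Theorem 2(b). Second, our constants are not explicit and we have not tested the approximation numerically, so its accuracy for wards of realistic size is undetermined. Third, hospital discharges depend on the time of day, which calls for an extension to service laws that vary periodically with the admission time.
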